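# Optimal sequence length for phylogenies under unknown rate variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Roch showed that a large phylogeny is identifiable under an unknown distribution of rates across sites, and can be reconstructed from polynomially many sites. We show that $O(\log n)$ sites suffice, in polynomial time, whenever a positive fraction of the variable sites lies below the Kesten–Stigum threshold. Otherwise we obtain an explicit polynomial exponent. For two states, the logarithmic order, the threshold and the exponent are all optimal. For Gamma-distributed rates, $O(\log n)$ sites suffice for any fixed bounds on the branch lengths, even with an unknown reversible rate matrix. Branch lengths need not be discretized.

## 1. Introduction

Let $T$ be an unrooted binary tree with leaves $[n]$ and edge lengths $\mu_e\in[f,g]$, where $0<f\le g$. Write $d$ for path length and $\operatorname{dist}$ for the number of edges on a path.

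A *site* is generated by drawing a rate $\Lambda\ge0$ and running a stationary Markov chain on $T$ with edge lengths $\Lambda\mu_e$. In the *$r$-state Poisson model* the states are $\mathbb Z_r$. Along $e$, the state is kept with probability $e^{-\Lambda\mu_e}$ and is otherwise resampled uniformly. We write $P_\lambda$ and $E_\lambda$ for the law and expectation given $\Lambda=\lambda$.

We observe the leaf states of $k$ independent sites and must recover the topology of $T$. The law of $\Lambda$ is unknown. Put
$$g^*=\ln\sqrt2,\qquad \gamma(x)=\frac{4x}{\ln 2}-2,$$
so that $\gamma(g^*)=0$.

### Previous results

**Variable rates.** Without assumptions, the topology is not identifiable [SSH]. It is identifiable in some parametric families, such as Gamma rates [AAR].

The best nonparametric result I know is that of Mossel and Roch [MR]. They assume the Poisson model and
$$E\Lambda=1,\qquad Ee^{-M\Lambda}\le e^{-6g}.\tag{1}$$
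They prove identifiability for large $n$ and reconstruction from $n^{\gamma_k}$ sites. Their proof requires $\gamma_k>60Mg/(f(1-e^{-5g}))$, which is always at least $72$. The companion result for mixtures of different topologies [MR2] is also polynomial. Martyn and Steel [MS] observed that very slow sites help to resolve four-leaf trees with long branches.

**Constant rate.** Here polynomially many sites always suffice [ESSW]. For $r=2$ and $g>g^*$, polynomially many are necessary [M]. For $g<g^*$ and branch lengths on a fixed grid, $O(\log n)$ sites suffice [DMR, R, RS]. Related bounds with insertions and deletions are in [GZ].

The preprint [MHR] states a logarithmic bound without a grid. However, Roch and Sly [RS] report that it too needs this assumption, and that removing it "appears to present significant technical challenges." I know of no previous determination of the exact exponent above $g^*$.

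### New results

Our only assumption on the rates is that, for some constants $0<\lambda_-\le\lambda_+$ and $p>0$,
$$P(\lambda_-\le\Lambda\le\lambda_+)\ge p.\tag{A}$$
The remaining mass is arbitrary. It may include invariable sites or have infinite mean.

**Theorem 1.** Fix $r\ge2$, $f,g,\lambda_\pm,p$ and $\epsilon>0$. There are constants $C,n_0$ and a randomized polynomial-time algorithm, depending only on these parameters, with the following property. For every $r$-state Poisson model satisfying (A) with $n\ge n_0$, it recovers the topology with probability at least $1-1/n$ from

* **(a)** $k=\lceil C\log n\rceil$ sites, if $\lambda_+g<g^*$;
* **(b)** $k=\lceil n^{\gamma(\lambda_+g)+\epsilon}\rceil$ sites, if $\lambda_+g\ge g^*$.

This improves [MR] under its own hypothesis. Indeed, (1) gives $P(\Lambda<\lambda_-)\le e^{\lambda_-M-6g}$ and $P(\Lambda>\lambda_+)\le1/\lambda_+$. So (A) holds for any $\lambda_+>1/(1-e^{-6g})$, with suitable $\lambda_-$ and $p$. Hence under (1), $O(\log n)$ sites suffice for $g\le0.28$, and for every $g$ the exponent is independent of $M$ and $f$.

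**Theorem 2 (optimality).** Let $r=2$. Fix $f,g$ and any law with $P(\Lambda>0)>0$, and put
$$\lambda_*=\inf\{t:P(0<\Lambda\le t)>0\}.$$
Let $k^*(n)$ be the least $k$ for which some estimator succeeds with probability at least $3/4$ on every tree with lengths in $[f,g]$. Then
$$k^*(n)=\begin{cases}\Theta(\log n),&\lambda_*g<g^*,\\ n^{\gamma(\lambda_*g)+o(1)},&\lambda_*g\ge g^*.\end{cases}$$
The lower bounds hold even if the law of $\Lambda$ is known.

**Theorem 3 (general reversible models).** Fix $r$ and $q_0>0$. Let the transition matrices be $e^{\Lambda\mu_eQ}$, where $Q$ is an unknown reversible $r\times r$ rate matrix with $|Q_{xx}|\le1$ and $Q_{xy}\ge q_0$ for $x\ne y$. If (A) holds with $\lambda_+g<1/100$, then the conclusion of Theorem 1(a) holds.

Gamma and lognormal laws, with or without invariable sites, have $\lambda_*=0$. For them Theorem 3 applies for **all** $f$ and $g$.

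The identifiability theorem of [MR] becomes a uniform separation.

**Corollary 4.** In the setting of Theorem 1(a) or Theorem 3, any two models with $n\ge n_0$ leaves and different topologies have single-site leaf distributions at total variation distance at least a constant $c>0$, independent of $n$. In the setting of Theorem 1(b), the distance is at least $c\,n^{-\gamma(\lambda_+g)-\epsilon}$.

I do not optimize $C$, $n_0$ or the constant $1/100$, and I do not claim that the exponent is optimal for $r\ge3$.

### Method

Short-sequence algorithms estimate ancestral states on subtrees chosen using the same data. There are exponentially many possible subtrees, so a direct union bound fails. Section 2 gives an algorithm that needs correct answers only on the $O(n)$ true clades and tolerates arbitrary answers elsewhere. Section 3 selects sites of nearly equal rate. Sections 4–6 construct tests that tolerate the remaining variation in rate.

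Throughout, $n$ is large and constants depend only on the fixed parameters.

## 2. Reconstruction from tests that are correct only on true clades

Root $T$ at a leaf $o$. A *node* is any rooted binary tree whose leaves are distinct elements of $[n]$. Write $|X|$ for the number of leaves of a node $X$. Nodes are *disjoint* if their leaf sets are.

A node is *true* if it is $o$, or is the entire subtree of $T$ below a vertex other than $o$. Otherwise it is *false*. Leaves are true, and descendants of true nodes are true. We identify a true node with its top vertex in $T$.

We use two kinds of tests: $\mathrm{near}_R(X,Y)$ on unordered disjoint pairs, and $\mathrm{sep}_R(X,Y;Z,W)$ on pairwise disjoint quadruples. Each test is a fixed Boolean function of its arguments. Given an integer function $H$ with $H(R)\ge R$, the tests are *valid* if the following hold **for true nodes**.

* $\mathrm{near}_R(X,Y)$ holds if $\operatorname{dist}(X,Y)\le R$, and fails if $\operatorname{dist}(X,Y)>H(R)$.
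* $\mathrm{sep}_R(X,Y;Z,W)$ fails if $T$ displays the quartet $XY|ZW$. It holds if $T$ displays one of the other two quartets and all six values of $\operatorname{dist}$ are at most $R$.

**Proposition 5.** For every $H$ there are constants $R_1,R_2$ and a polynomial-time algorithm that recovers $T$ from any valid tests $\mathrm{near}_2$, $\mathrm{near}_{R_1}$ and $\mathrm{sep}_{R_2}$.

The idea of joining apparent siblings and later undoing mistakes comes from [DMR]. Our potential argument is in the spirit of backtracking in noisy search [FRPU].

### Constants

Let $h=H(2)$ and $\varepsilon(t)=4^h2^{1-t}$. Choose an integer $t_1$ with $\varepsilon(t_1)\le1/20$, and set
$$R_1=4t_1+3h,\qquad D=H(R_1),\qquad K=3\cdot2^D.$$
Choose $t_2\ge t_1$ with $3K^3\varepsilon(t_2)\le1/20$, and set $R_2=\max(4t_2+3h,\,2D+4)$. Abbreviate the three tests as *close*, *near* and *sep*.

### The algorithm

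Maintain a forest $F$ whose trees partition $[n]$, starting from singletons. The leaf $o$ always remains a singleton. The nodes of $F$ are the subtrees below its vertices. A *conflict* is one of the following configurations of nodes of $F$.

* **(C1)** $P$ has children $X,Y$, the nodes $P,Z,W$ are pairwise disjoint, and $\mathrm{sep}(X,Y;Z,W)$ holds. The *suspects* are $P,Z,W$.
* **(C2)** $X$ lies at depth $D$ below $P$, the node $Y$ is disjoint from $P$, and $X,Y$ are near. The suspects are $P,Y$.
* **(C3)** $X,Y,Z,W$ are pairwise disjoint and at depth at most $D+2$ below $P$. Some node of $F$ contains $X,Z$ and is disjoint from $Y,W$, yet $\mathrm{sep}(X,Y;Z,W)$ fails. The suspect is $P$.

By validity, every conflict has a false suspect. Repeatedly perform the first applicable step below.

1. **Repair.** If there is a conflict, choose one. Delete the root of each non-singleton tree containing one of its suspects.
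2. **Stop.** If $F$ has exactly two trees, join them by an edge and output the result.
3. **Merge.** Form a graph $G$ on the nodes of $F$, joining near nodes that lie in different trees. While some vertex has more than $K$ neighbours, delete it from the graph together with $K+1$ of its neighbours. Call the remaining graph $G'$.

   Two roots $X,Y\ne o$ are *eligible* if they are close, are adjacent in $G'$, and have no disjoint common $G'$-neighbours $Z,W$ with $\mathrm{sep}(X,Y;Z,W)$. Take a maximal matching of eligible pairs, and give each matched pair a new parent.

### Analysis

Define
$$\Psi=\#\{\text{true non-leaf nodes of }F\}-3\,\#\{\text{false nodes of }F\}.$$
Initially $\Psi=0$, and always $\Psi\le n$. A repair deletes at least one false node and at most two true nodes, so it increases $\Psi$. We show that merges also increase $\Psi$, and that the algorithm stops only at $T$.

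Suppose $F$ has no conflict. Its maximal true nodes partition $[n]$; call them the *frontier*. If there are only two, the algorithm outputs $T$.

Otherwise, let $S$ be $T$ with each frontier node contracted to a leaf at its top vertex. Let $c\ge1$ be the number of sibling pairs of leaves of $S$.

Call a pair of leaves of $S$ *$t$-hidden* if they are at most $h$ edges apart, and some subtree hanging off the path between them has no leaf within $2t+h$ edges of its attachment vertex.

**Lemma 6.** There are at most $\varepsilon(t)c$ pairs that are $t$-hidden. If leaves $X,Y\ne o$ of $S$ are at most $h$ edges apart and are neither siblings nor $t$-hidden, then $S$ has leaves $Z,W$ such that $T$ does not display $XY|ZW$ and all six distances are at most $4t+3h$ edges.

*Proof.* For each hidden pair, fix such a hanging subtree, attached at $v$. Assign to the pair the $2^{t-1}$ vertices of that subtree at distance $t$ from $v$. Each has three non-leaf neighbours. There are fewer than $c$ such vertices in $S$, because exactly $c-1$ vertices have two non-leaf children.

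Suppose one of these vertices, $w$, is also assigned to a pair containing $X'$. Then $\operatorname{dist}(w,X')\le t+h$, so $\operatorname{dist}(v,X')\le2t+h$. Thus $X'$ lies outside the hanging subtree. The path from $w$ to $X'$ therefore passes through $v$, and $\operatorname{dist}(v,X')\le h$. There are at most $2^h$ such leaves $X'$. So $w$ is assigned to at most $4^h$ pairs, which gives the count.

For the second claim, at least two subtrees hang off the path from $X$ to $Y$. Take a nearest leaf in each of two of them. ∎

**Step 1: there are few minimal false nodes.** Let $\phi$ be the number of false nodes with two true children. Those children are frontier nodes, are close, and are not siblings in $T$. There is no conflict (C1), so Lemma 6 shows that they are $t_2$-hidden. Hence
$$3K^3\phi\le c/20.\tag{2}$$

The false nodes form a forest with $\phi$ minimal elements. So there are at most $\phi$ false roots, and at most $\phi$ nodes with two false children. Call a false node *special* if it is a root or has zero or two false children. There are at most $3\phi$ special nodes.

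**Step 2: most sibling pairs of $S$ consist of two roots of $F$.** Let $X,Y$ be sibling leaves of $S$, with $X$ not a root of $F$. We claim that $X$ is within $D+1$ edges, in $F$, of a special node.

Suppose not. Then the parent $P_0$ of $X$ lies in a chain $P_{-D},\dots,P_D$ of non-special false nodes, where $P_i$ is a child of $P_{i+1}$. Let $X_i$ be the true child of $P_i$, so $X_0=X$.

The nodes $X,Y$ are near. As there is no conflict (C2), $Y$ lies below $P_{D-1}$. For the same reason, with $X$ and $Y$ exchanged, $Y$ does not lie below $P_{-D}$. Thus $Y=X_j$ with $0<|j|<D$.

Write $\{0,j\}=\{i<i'\}$, and take $Z=X_{i-1}$, $W=X_{i'+1}$ and $P=P_{i'+1}$. The node $P_i$ contains $X_i,Z$ and is disjoint from $X_{i'},W$. But $\mathrm{sep}(X_i,X_{i'};Z,W)$ fails, because $X_i,X_{i'}$ are siblings in $T$. This is a conflict (C3), a contradiction.

A ball of radius $D+1$ in $F$ has at most $2K$ nodes. So all but $6K\phi$ sibling pairs of leaves of $S$ consist of two roots.

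**Step 3: false nodes affect few neighbourhoods.** As there is no conflict (C2), every non-isolated vertex of $G$ has depth less than $D$ in its tree. At most $\phi$ trees contain false nodes. So at most $K\phi$ non-isolated vertices are false.

A true node has at most $K$ true neighbours. Each group deleted from $G$ therefore contains a false node, and at most $(K+2)K\phi$ vertices are deleted.

Call a true node *tainted* if it is deleted, is adjacent in $G$ to a deleted true node, or is adjacent in $G'$ to a false node. Degrees in $G'$ are at most $K$, so the number of tainted nodes is at most
$$(K+1)(K+2)K\phi+K^2\phi\le2K^3\phi.$$
The $G'$-neighbours of an untainted true node are exactly its true $G$-neighbours.

**Step 4: a merge increases $\Psi$.** By validity, two untainted true roots that are siblings in $T$ are eligible. By (2), there are at least $c-6K\phi-2K^3\phi\ge19c/20$ such pairs. In particular $F$ has at least three trees, so the algorithm does not stop.

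Conversely, an eligible pair of untainted true roots that are not siblings is $t_1$-hidden. Otherwise Lemma 6 supplies common $G'$-neighbours $Z,W$ for which sep holds.

So each wrong merge involves a false root, a tainted node or a $t_1$-hidden pair. There are at most $\phi+2K^3\phi+c/20\le c/10$ wrong merges. Each meets at most two sibling pairs. By maximality of the matching, at least $19c/20-c/5=3c/4$ merges are correct. Thus $\Psi$ increases by at least $3c/4-3c/10>0$.

Since $\Psi$ is an integer, the algorithm outputs $T$ after at most $n$ repairs and merge rounds. Each takes polynomial time. This proves Proposition 5. ∎

### From correlations to tests

Suppose that for disjoint true nodes we have statistics satisfying
$$\big|C(X,Y)-\alpha_X\alpha_Ye^{-\kappa d(X,Y)}\big|\le\varepsilon,\tag{3}$$
where $\alpha_X\in[\alpha_-,\alpha_+]$ and $\kappa\in[\kappa_-,\kappa_+]$ for known positive constants.

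**Lemma 7.** There is a function $H$, depending only on these constants and $f,g$, such that (3) yields valid tests $\mathrm{near}_R$ and $\mathrm{sep}_R$ once $\varepsilon$ is small enough in terms of $R$. For $\mathrm{near}_R$, it suffices that $C(X,Y)$ is within $\varepsilon$ of the interval $[\alpha_-^2e^{-\kappa_+d},\alpha_+^2e^{-\kappa_-d}]$, where $d=d(X,Y)$.

*Proof.* Put $t=\alpha_-^2e^{-\kappa_+gR}$, and choose $H(R)\ge R$ with $\alpha_+^2e^{-\kappa_-fH(R)}\le t/4$. Let $\mathrm{near}_R$ hold when $C\ge t/2$.

The quantity $d(X,Z)+d(Y,W)-d(X,W)-d(Y,Z)$ vanishes if $T$ displays $XY|ZW$. Otherwise its absolute value is at least $2f$. So let $\mathrm{sep}_R$ hold when
$$|C(X,Z)C(Y,W)-C(X,W)C(Y,Z)|\ge\tfrac12t^2(1-e^{-2\kappa_-f}).\qquad∎$$

All statistics below are computed on demand, by the same formulas for true and false nodes. Undefined values are set to $0$. Only true nodes need to be analysed.

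## 3. Selecting sites of nearly equal rate

We use a variant of the site statistic of [MR], which builds on [SS]. Selecting a site by its own leaf states biases its law. The next lemma controls this bias.

**Lemma 8.** Assume (A) and fix $\bar\lambda>\lambda_+$. Let $\eta$ be a sufficiently small constant or, in the Poisson model, $\eta=\log^{-2}n$. Let $N\ge\log n$.

From $O(\eta^{-2}\log n+\eta^{-1}N)$ sites one can, except with probability $O(n^{-2})$, select $N$ sites that are i.i.d. with some law $\tilde P$, conditionally on a preliminary sample. There is an interval $I\subset[\underline\lambda,\bar\lambda]$ of length $O(\eta)$, where $\underline\lambda>0$ is a constant independent of $\eta$, such that:

1. $\tilde P$ is within total variation distance $\eta$ of a mixture of the laws $P_\lambda$ with $\lambda\in I$.
2. In the Poisson model with $\eta=\log^{-2}n$, put $z_a=e^{2\pi i\sigma_a/r}$, where $\sigma_a$ is the state at $a$, and fix $\lambda_0\in I$. Uniformly over leaf monomials $\chi=z_a\bar z_b$ and $\chi=z_a\bar z_bz_c\bar z_d$,
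$$\tilde E\chi=(1+o(1))E_{\lambda_0}\chi\pm n^{-\omega(1)}.$$

*Proof.* Let $\psi(t)$ be the probability that the ends of a path of scaled length $t$ have different states. By the spectral decomposition of the chain, $\psi(0)=0$, and $\psi'$ is bounded above and is bounded away from zero on compact intervals. These bounds are uniform over the compact class of matrices in Theorem 3.

**Edge-disjoint pairs.** First, $T$ has at least $n/4$ disjoint pairs of leaves at most three edges apart. To see this, suppose $T$ has $c$ cherries, and delete its leaves. The $n-2c$ vertices that now have degree two lie on $2c-3$ paths, and each carried one leaf. Taking the cherries and pairing consecutive vertices on these paths gives at least $\max\{c,\,c+(n-4c+3)/2\}\ge n/4$ pairs.

The disagreement probability $E\psi(\Lambda d)$ increases with $d$. By (A), its slope on $[0,9g]$ is bounded below. Rank all leaf pairs by their empirical disagreement on $O(\log n)$ sites. By Hoeffding's inequality, except with probability $n^{-2}$:

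* pairs with $d\le3g$ precede those with $d>4g$;
* pairs with $d\le8g$ precede those with $d>9g$.

Let the constant $B$ bound the number of leaves within length $9g$ of a leaf. Repeat the following $m=\lfloor n/(8B+16)\rfloor$ times. Choose the first pair $(a_j,b_j)$ of unmarked leaves. Mark both, and also the $B$ leaves ranked closest to $a_j$.

At most $n/8$ leaves are ever marked, so $2f\le d(a_j,b_j)\le4g$. Every leaf within length $8g$ of $a_j$ is marked at step $j$. Hence the $m$ paths are edge-disjoint.

**The rate statistic.** For each new site, independently choose $J\subset[m]$ by including each index with probability $\tau=n^{-1/4}$. Put
$$U=\frac1{\tau m}\sum_{j\in J}\mathbf 1\{\sigma_{a_j}\ne\sigma_{b_j}\},\qquad u(\lambda)=E_\lambda U=\frac1m\sum_j\psi(\lambda d(a_j,b_j)).$$
The function $u$ is increasing, $u(0)=0$, and $u'$ lies between positive constants on $[0,\bar\lambda]$. We claim that
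$$\sup_\lambda E_\lambda|U-u(\lambda)|=o(\eta^3).\tag{4}$$

In the Poisson model the summands are independent under $P_\lambda$. Hoeffding's inequality gives
$$P_\lambda(|U-u(\lambda)|>n^{-1/8})\le2e^{-\Omega(n^{1/4})},\tag{5}$$
which implies (4).

In the reversible model $\eta$ is constant. Fix $\lambda_1>0$. For $\lambda\le\lambda_1$, we have $E_\lambda|U-u(\lambda)|\le2u(\lambda)=O(\lambda_1)$. For $\lambda\ge\lambda_1$, the indicators of two paths $t$ edges apart have covariance $O(e^{-\Omega(\lambda_1t)})$, and each path has $O_t(1)$ others within $t$ edges. The choice of $J$ adds at most $1/(\tau m)$ to the variance. So the variance tends to zero uniformly over $\lambda\ge\lambda_1$. Letting $\lambda_1\to0$ proves (4).

**The window.** Let $u_->0$ be a known lower bound for $u(\lambda_-)$. The functions $w_i(x)=(1-|x/\eta-i|)_+$, for $i\ge0$, sum to one on $[0,\infty)$. By (A), some $i$ with $u_-/2\le i\eta\le u(\lambda_+)+\eta$ has $Ew_i(u(\Lambda))\ge p\eta/2$.

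Estimate each $Ew_i(U)$, for $i\le2/\eta$, to within $p\eta/16$, using $O(\eta^{-2}\log n)$ fresh sites. Choose the least $i$ with $i\eta\ge u_-/2$ whose estimate is at least $p\eta/4$. By (4), it exists and satisfies $i\eta\le u(\lambda_+)+\eta$. Put
$$W=w_i(U),\qquad I=u^{-1}\big([(i-2)\eta,(i+2)\eta]\big).$$
Then $EW\ge p\eta/8$, and $I$ has the stated location and length.

Accept each further site with probability $W$, and keep the first $N$ accepted sites. By a Chernoff bound, this takes $O(N/\eta)$ sites except with probability $n^{-2}$. By (4), $E|W-w_i(u(\Lambda))|=o(\eta^2)$. Normalizing gives part 1.

**Part 2.** By (5), rates outside $I$ contribute $n^{-\omega(1)}$. Let $\lambda\in I$.

Under $P_\lambda$, the state increments along the edges are independent elements of $\mathbb Z_r$. The monomial $\chi$ is a product of characters of these increments. Let $A$ be the set of edges carrying a nontrivial character, and let $s=|A|$. Then $E_\lambda\chi=\prod_{e\in A}e^{-\lambda\mu_e}$.

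Let $V$ count the paths indexed by $J$ that share an edge with $A$. It is stochastically dominated by $\mathrm{Bin}(s,\tau)$. Given $J$, the weight $W$ depends only on increments along the paths indexed by $J$. So $W$ and $\chi$ are conditionally independent if $V=0$, and in all cases
$$|E_\lambda[W\chi\mid J]|\le e^{4g\bar\lambda V}E_\lambda\chi.$$

If $s\le\log^{3/2}n$, it follows that
$$E_\lambda[W\chi]=(E_\lambda W+O(s\tau))E_\lambda\chi.$$
Also $E_\lambda\chi=(1+O(\eta s))E_{\lambda_0}\chi$. Integrating over $\lambda$ and dividing by $EW$ gives the claim.

If $s>\log^{3/2}n$, both $|E_\lambda[W\chi]|$ and $E_{\lambda_0}\chi$ are at most $e^{-\underline\lambda fs}(1+O(\tau))^s=n^{-\omega(1)}$. ∎

## 4. Proof of Theorem 1(a)

Choose $\bar\lambda>\lambda_+$ with $\theta:=e^{-\bar\lambda g}>1/\sqrt2$. Apply Lemma 8 with a small constant $\eta$ and with $N$ a large multiple of $\eta^{-2}\log n$.

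On true nodes, the tests below use empirical means of $O(n^4)$ bounded functions determined by $T$. Except with probability $O(n^{-2})$, all these means are within $O(\eta)$ of their expectations under the mixture in Lemma 8(1). So it suffices to analyse that mixture.

### Ancestral estimates

We use a plurality version of Mossel's recursive majority [M]. Fix $\ell\ge2$, put $b=2^\ell$, and order disjoint nodes by their least leaf label.

If $X$ has a leaf at depth at most $\ell$, let $\hat\sigma_X$ be the state of the first such leaf. Otherwise, let $\hat\sigma_X$ be the most frequent of the votes $\hat\sigma_w$ over the $b$ descendants $w$ at depth $\ell$. Break ties in favour of the tied value that occurs first.

The rule commutes with permutations of the states. Hence for true $X$ there is a number $\beta_X(\lambda)$ with
$$P_\lambda(\hat\sigma_X=y\mid\sigma_X=x)=\beta_X(\lambda)\mathbf 1\{x=y\}+\frac{1-\beta_X(\lambda)}r.$$

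**Lemma 9.** For suitable constants $\ell$ and $\beta_0\in(0,1/3]$, we have $\beta_X(\lambda)\ge\beta_0$ for all true $X$ and all $\lambda\le\bar\lambda$.

*Proof.* For $b$ independent uniform votes, put
$$A_w=\frac{rP(\text{winner}=\text{vote }w)-1}{r-1}.$$
If a value wins, it still wins after further votes are changed to it. Every vote can be decisive: give the other voters $b/2$ copies of $x$ and $b/2-1$ copies of $y$, starting with $y$. Hence $A_w>0$. By the central limit theorem,
$$\sum_wA_w=\frac{rE[\text{largest count}]-b}{r-1}\ge c_r\sqrt b$$
for some $c_r>0$. Choose $\ell$ with $c_r(\sqrt2\theta)^\ell\ge2$, and put $\beta_0=\frac13\theta^{2b}\min_wA_w$.

We use induction on $|X|$. If $X$ has a leaf at depth at most $\ell$, then $\beta_X\ge\theta^\ell\ge\beta_0$.

Otherwise, the votes can be generated as follows. Open each edge $e$ in the top $\ell$ levels with probability $e^{-\lambda\mu_e}$. Open a link from each $w$ to its vote with probability $\beta_w$. Give the resulting components independent uniform states.

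Given the open edges and links, the advantage $(rP(\hat\sigma_X=\sigma_X)-1)/(r-1)$ is nonnegative, by the monotonicity above. It is at least $A_w$ if vote $w$ is connected to $X$ and every vote not connected to $X$ is isolated. Let $s=\sum_w\beta_w$.

If $s\le1/2$, consider the disjoint events that only link $w$ is open and the path from $X$ to $w$ is open. Each has probability at least $\theta^\ell\beta_0/2$. Therefore $\beta_X\ge\frac12\theta^\ell\beta_0\sum_wA_w\ge\beta_0$.

If $s>1/2$, then all the edges and at least one link are open with probability at least $\theta^{2b}(1-e^{-1/2})\ge\theta^{2b}/3$. Again $\beta_X\ge\beta_0$. ∎

Put $\hat z_X=e^{2\pi i\hat\sigma_X/r}$. For disjoint true nodes,
$$E_\lambda\big[\hat z_X\overline{\hat z_Y}\big]=\beta_X(\lambda)\beta_Y(\lambda)e^{-\lambda d(X,Y)}.$$
Apply the last sentence of Lemma 7 to the real part of the empirical mean. This gives the near tests, with a function $H$ independent of $\eta$. Proposition 5 now fixes $R_1$ and $R=R_2$. It remains to construct $\mathrm{sep}_R$.

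### Three or more states

We use a linear invariant in the style of Lake [L]:
$$\Xi=\hat z_X\overline{\hat z_Y}\,\big(\hat z_Z\overline{\hat z_W}-\overline{\hat z_Z}\hat z_W\big).$$
Let $\Pi$ be the product of the four $\beta$'s and of $e^{-\lambda\mu_e}$ over the edges of the four pendant branches of the quartet. Let $t\ge f$ be the length of the middle branch.

Each of the two monomials in $\Xi$ has mean $\Pi$ if its exponents on one side of the middle branch sum to $0$ modulo $r$. Otherwise its mean is $\Pi e^{-\lambda t}$. Since $2\not\equiv0\pmod r$,
$$E_\lambda\Xi=\begin{cases}0&\text{for }XY|ZW,\\-\Pi(1-e^{-\lambda t})&\text{for }XZ|YW,\\+\Pi(1-e^{-\lambda t})&\text{for }XW|YZ.\end{cases}$$

The sign does not depend on $\lambda$. If all distances are at most $R$ edges, the mixture expectation in the last two cases has absolute value at least $\beta_0^4\theta^{2R}(1-e^{-\underline\lambda f})$. Thresholding the absolute empirical mean at half this value gives $\mathrm{sep}_R$ for small $\eta$.

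### Two states

Here $\Xi=0$. We also cannot use (3) directly, since we have no bound on the variation of $\beta_X(\lambda)$ over $I$ that is uniform in $X$. We remove the dependence on $\beta$ by conditioning on a rare event of constant probability.

Fix a large constant $j$. Let $\partial X$ consist of the descendants of $X$ at depth $j$ and the leaves of $X$ at smaller depth. Call $X$ *unanimous* at a site if all $\hat z_w\in\{\pm1\}$, for $w\in\partial X$, agree. Let $s_X$ be their common value.

Under $P_\lambda$, unanimity of a true node $X$, and the sign of $s_X$ relative to the state at $X$, depend only on the increments inside $X$. Unanimity has probability at least $2^{-2^j}$, by the component representation above. Conditionally on four disjoint true nodes $X,Y,Z,W$ all being unanimous, the mean of $s_Xs_Z$ is therefore
$$m_X(\lambda)\,m_Z(\lambda)\,e^{-\lambda d(X,Z)}.\tag{6}$$
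Here, by symmetry, $m_X$ is the posterior mean of the $\pm1$ state at $X$ given that all votes in $\partial X$ are $+1$.

Bayes' rule computes $m_X$ recursively. Start with the value $\beta_w(\lambda)$ at each $w\in\partial X$. A vertex whose children have values $m_1,m_2$ and edge lengths $\mu_1,\mu_2$ receives the value
$$\Gamma(x,y)=\frac{x+y}{1+xy},\qquad x=e^{-\lambda\mu_1}m_1,\quad y=e^{-\lambda\mu_2}m_2.$$
The map $\Gamma$ is nondecreasing in each variable, and $\Gamma(\theta\beta_0,\theta\beta_0)\ge\beta_0$. So all values lie in $[\beta_0,1]$.

The derivatives of $\log\Gamma$ with respect to $\log x$ and $\log y$ are nonnegative. Their sum is
$$\frac{1-xy}{1+xy}\le\zeta:=\frac{1-\theta^2\beta_0^2}{1+\theta^2\beta_0^2}<1.$$
At depth $j$, the logarithms of the starting values for two rates differ by at most $\log(1/\beta_0)$. At leaves they agree. Hence for $\lambda,\lambda'\in I$,
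$$|\log m_X(\lambda)-\log m_X(\lambda')|\le\zeta^j\log(1/\beta_0)+\frac{g|\lambda-\lambda'|}{1-\zeta}.$$

Fix $\lambda_0\in I$. Under the mixture, the conditional mean of $s_Xs_Z$ is a weighted average of (6) over $I$. Since $\sup_{d\ge0}|e^{-\lambda d}-e^{-\lambda_0d}|\le|\lambda-\lambda_0|/\underline\lambda$, it is within $O(\zeta^j+\eta)$ of the value of (6) at $\lambda_0$.

For each quadruple, let $C(\cdot,\cdot)$ be the empirical correlations of the $s$'s over the sites where all four nodes are unanimous. Choose first $j$ large, and then $\eta$ small in terms of $j$. Then (3) holds to any prescribed accuracy, with $\alpha_X=m_X(\lambda_0)\in[\beta_0,1]$. Lemma 7 gives $\mathrm{sep}_R$.

In both cases, Proposition 5 completes the proof. ∎

## 5. Proof of Theorem 1(b)

Choose $\bar\lambda>\lambda_+$ and $a>0$ with
$$\gamma(\bar\lambda g)<4a<\gamma(\lambda_+g)+\epsilon.$$
With $\theta=e^{-\bar\lambda g}$, the first inequality says $\sqrt2\,\theta\,2^a>1$. Choose $c\in(0,1)$ and $\delta\in(0,1/2)$ such that
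$$\sqrt2\,\theta\,2^a>\sqrt{1+c^2},\qquad\delta^a\le\theta.$$

The *level* of a node $X$ is $\lfloor\log|X|/\log\frac1{1-\delta}\rfloor$. There are $O(\log n)$ levels. Apply Lemma 8 with $\eta=\log^{-2}n$ to obtain one batch of sites for each level and one final batch, each of size $\lceil n^{4a}\log^3n\rceil$. This uses $O(n^{4a}\log^6n)$ sites in total. Write $E_0=E_{\lambda_0}$.

We estimate means by the median of $O(\log n)$ block averages. For a variable of bounded variance, the Chebyshev and Chernoff inequalities show that one batch gives error $o(n^{-2a})$, except with probability $n^{-4}$.

### Linear estimates

We use linear ancestral estimates, as in [EKPS, R], with the following normalization.

* For a leaf, $L_X=z_X$.
* If $X$ has a child $X_1$ with $|X_1|\le\delta|X|$, put $L_X=L_{X_1}$.
* Otherwise, let $X_1,X_2$ be the children and put $L_X=(L_{X_1}+L_{X_2})/\sqrt{\hat v}$. Here $\hat v$ estimates $\tilde E|L_{X_1}+L_{X_2}|^2$ from the batch for the level of $X$.

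In the last case both children have lower level, so their coefficients are independent of that batch. Each $L_X$ is a nonnegative combination of the leaf variables. In the expectations below, the coefficients are held fixed.

Any four leaves $x_1,\dots,x_4$, possibly repeated, have a pairing whose two paths are edge-disjoint. Each edge on those paths separates one of the four from the other three. Thus $E_0[z_{x_1}\bar z_{x_2}z_{x_3}\bar z_{x_4}]$ is at most the product of the two pair correlations for that pairing. Summing over the three pairings gives
$$E_0|L|^4\le3(E_0|L|^2)^2$$
for every nonnegative combination $L$.

If $E_0|L|^2=O(1)$, the squared coefficients of $L$ sum to $O(1)$, so the coefficients sum to $O(\sqrt n)$. Lemma 8(2) then gives $\tilde E|L|^4=O(1)$. It also shows that second moments and cross-moments of such combinations under $\tilde P$ equal those under $P_{\lambda_0}$, up to a factor $1+o(1)$ and an error $n^{-\omega(1)}$.

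By induction on $|X|$ and a union bound, except with probability $O(n^{-3})$,
$$E_0|L_X|^2=1+o(1)\quad\text{uniformly over true }X.$$
The errors do not accumulate, because each sum is normalized afresh.

### Signal strength

Define $\rho_X\in(0,1]$ by $E_0[L_X\mid\sigma_X]=\rho_X(E_0|L_X|^2)^{1/2}z_X$, where $z_X=e^{2\pi i\sigma_X/r}$. We claim that
$$\rho_X\ge c|X|^{-a}.\tag{7}$$

This holds for leaves. In the second case of the definition, induction gives
$$\rho_X\ge\theta\rho_{X_1}\ge\theta\delta^{-a}c|X|^{-a}\ge c|X|^{-a}.$$

In the third case, put $x_i=e^{-\lambda_0d(X,X_i)}\rho_{X_i}$. Then
$$\rho_X=(1+o(1))\frac{x_1+x_2}{\sqrt{2+2x_1x_2}}.$$
The fraction is increasing in each variable on $[0,1]^2$. Substitute the lower bounds $x_i\ge\theta c|X_i|^{-a}$ and use convexity of $t\mapsto t^{-a}$. This gives
$$\rho_X\ge(1-o(1))\frac{\sqrt2\,\theta\,2^a}{\sqrt{1+c^2}}\,c|X|^{-a}\ge c|X|^{-a},$$
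which proves (7).

Let $\hat C(X,Y)$ estimate $\operatorname{Re}\tilde E[L_X\bar L_Y]$ from the final batch. By (7), $\rho_X\rho_Y\ge c^2n^{-2a}$. So, except with probability $O(n^{-2})$, all disjoint true pairs satisfy
$$\hat C(X,Y)=\rho_X\rho_Y\big(e^{-\lambda_0d(X,Y)}+o(1)\big).\tag{8}$$

### Removing the unknown factors

If $|X|\le2$, let $X^\circ$ be a leaf of $X$ and put $\hat\rho_X=1$. Otherwise, choose a child $X'$ of $X$ that has children $U,V$. Let $X^\circ$ be the other child of $X$, and put
$$\hat\rho_X^{\,2}=\frac{\hat C(X^\circ,U)\,\hat C(X^\circ,V)}{\hat C(U,V)}.$$
By (8), for true $X$ this equals $(1+o(1))\rho_{X^\circ}^2e^{-2\lambda_0d(X^\circ,X')}$.

Hence $C(X,Y)=\hat C(X^\circ,Y^\circ)/(\hat\rho_X\hat\rho_Y)$ satisfies (3) with $\varepsilon=o(1)$, $\kappa=\lambda_0$ and
$$\alpha_X=\rho_{X^\circ}e^{-\lambda_0d(X,X^\circ)}/\hat\rho_X\in[\theta/2,\,2/\theta].$$
Lemma 7 and Proposition 5 complete the proof. ∎

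## 6. Proof of Theorem 3

Choose $\bar\lambda>\lambda_+$ with $\bar\lambda g\le1/100$, and select sites as in Section 4.

If $X$ is a leaf or has a leaf child, let $\hat\sigma_X$ be the state of the first such leaf. Otherwise, take the majority of the estimates at the first three grandchildren, using the first if all three differ. For true $X$, let $B_X(\lambda)$ be the transition matrix from $\sigma_X$ to $\hat\sigma_X$.

**Accuracy.** For $\lambda\le\bar\lambda$, an edge carries a substitution with probability at most $1/100$. Five edges join $X$ to the three grandchildren, and
$$\frac5{100}+\frac3{16^2}<\frac1{16}.$$
By induction, every diagonal entry of $B_X$ is at least $15/16$. By Gershgorin's theorem, $(7/8)^r\le|\det B_X|\le1$.

**Dependence on the rate.** Let $\Delta_X$ be the largest total variation distance between corresponding rows of $B_X(\lambda)$ and $B_X(\lambda')$. Pass from $\lambda$ to $\lambda'$ by first changing the five edge matrices. This costs at most $5g|\lambda-\lambda'|$.

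Then change the three matrices $B_w$ one at a time. Conditionally on the states of the grandchildren, the changed vote can be coupled independently of the other two. It matters only if those two differ, which has probability at most $4/100+2/16<1/6$. Thus
$$\Delta_X\le5g|\lambda-\lambda'|+\tfrac12\max_w\Delta_w.$$
By induction, $\Delta_X\le10g|\lambda-\lambda'|$.

**Tests.** Let $\pi$ be the stationary law. Under $P_\lambda$, the joint law of $(\hat\sigma_X,\hat\sigma_Y)$ for disjoint true nodes is the matrix
$$B_X^{\mathsf T}\operatorname{diag}(\pi)\,e^{\lambda d(X,Y)Q}B_Y.$$
It varies by $O(\eta)$ over $I$, uniformly in $X,Y$. This follows from the bound on $\Delta_X$ and the spectral decomposition of $Q$.

Following the log-det method [S], let $C(X,Y)$ be the absolute determinant of the empirical joint law. For fixed $\lambda_0\in I$, it satisfies (3) with
$$\varepsilon=O(\eta),\qquad\kappa=\lambda_0|\operatorname{tr}Q|,\qquad\alpha_X=|\det B_X(\lambda_0)|\prod_x\pi_x^{1/2}.$$
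By compactness of the class of matrices $Q$, both $\kappa$ and $\alpha_X$ lie between known positive constants. Lemma 7 and Proposition 5 complete the proof. ∎

## 7. Optimality and identifiability

**Proof of Theorem 2.** For every $\lambda_+>\lambda_*$, condition (A) holds for some $\lambda_-$ and $p$. Theorem 1 therefore gives the upper bounds.

There are $2^{nk}$ data sets and $(2n-5)!!$ topologies. Success probability $3/4$ forces $2^{nk}\ge\frac34(2n-5)!!$. This gives the standard bound $k=\Omega(\log n)$.

Now suppose $\lambda_*g\ge g^*$, and let $h=\lfloor\log_2(n/4)\rfloor$. Take four complete binary trees of depth $h$, and join their roots by a quartet in two different ways. Replace one bottom vertex by a fixed subtree so that there are $n$ leaves. Give every edge length $g$.

Reveal the rate of each site and the states at depth $h$ in the four trees. The observed data are obtained from this information by the same channel in both models, so revealing it can only help. Sites of rate zero have the same law in both models. All other sites almost surely have rate $\lambda\ge\lambda_*$; fix such a rate.

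Let $s_i\in\{\pm1\}$ be the root state of the $i$th tree. Let $M_i$ be its posterior mean given the depth-$h$ states of that tree. By [EKPS, Theorem 1.3], in the two-state model the mutual information between the root and a set of vertices is at most the sum of its mutual informations with the individual vertices. Each of the $2^h$ terms here is at most $e^{-2\lambda gh}$ nats. Pinsker's inequality then gives
$$v:=E_\lambda M_i^2\le2(2e^{-2\lambda_*g})^h.$$

The marginal laws of the four sets of depth-$h$ states are the same in both models. Relative to the product of these marginals, each model has density
$$\sum_sP_\lambda(s)\prod_{i=1}^4(1+s_iM_i)=1+\sum_{i<j}E_\lambda[s_is_j]M_iM_j+E_\lambda[s_1s_2s_3s_4]M_1M_2M_3M_4.$$
The left side is at least $16\min_sP_\lambda(s)$. This is bounded below by a positive constant, since $\lambda g\ge g^*$.

Under the product law the $M_i$ are independent, so the two densities differ by $O(v^2)$ in squared $L^2$ norm. The $\chi^2$ divergence, and hence the Kullback–Leibler divergence, is therefore
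$$O(v^2)=O\big(2^{-h\gamma(\lambda_*g)}\big)=O\big(n^{-\gamma(\lambda_*g)}\big)$$
per site, uniformly in $\lambda$. Kullback–Leibler divergence adds over independent sites. By Pinsker's inequality, distinguishing the two trees with probability $3/4$ requires $k=\Omega(n^{\gamma(\lambda_*g)})$. ∎

**Proof of Corollary 4.** Suppose two models with different topologies have single-site laws at total variation distance $t$. Couple their $k$ sites to coincide with probability $(1-t)^k$, and run the algorithm on both with the same random bits. When the data coincide, it errs for at least one model. Hence $(1-t)^k\le2/n$.

For $k=\lceil C\log n\rceil$, this bounds $t$ below by a positive constant. For any $k$ and $n\ge4$, it gives $t\ge1/(2k)$. ∎

## References

* [AAR] E. Allman, C. Ané, J. Rhodes. Identifiability of a Markovian model of molecular evolution with Gamma-distributed rates. arXiv:0709.0531.
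* [DMR] C. Daskalakis, E. Mossel, S. Roch. Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture. *Probab. Theory Related Fields* 149 (2011).
* [EKPS] W. Evans, C. Kenyon, Y. Peres, L. Schulman. Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* 10 (2000).
* [ESSW] P. Erdős, M. Steel, L. Székely, T. Warnow. A few logs suffice to build (almost) all trees (I). *Random Structures Algorithms* 14 (1999).
* [FRPU] U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23 (1994).
* [GZ] A. Ganesh, Q. Zhang. Optimal sequence length requirements for phylogenetic tree reconstruction with indels. arXiv:1811.01121.
* [L] J. Lake. A rate-independent technique for analysis of nucleic acid sequences: evolutionary parsimony. *Mol. Biol. Evol.* 4 (1987).
* [M] E. Mossel. Phase transitions in phylogeny. *Trans. Amer. Math. Soc.* 356 (2004).
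* [MHR] R. Mihaescu, C. Hill, S. Rao. Fast phylogeny reconstruction through learning of ancestral sequences. arXiv:0812.1587.
* [MR] E. Mossel, S. Roch. Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. arXiv:1108.0129.
* [MR2] E. Mossel, S. Roch. Phylogenetic mixtures: concentration of measure in the large-tree limit. *Ann. Appl. Probab.* 22 (2012).
* [MS] I. Martyn, M. Steel. The impact and interplay of long and short branches on phylogenetic information content. arXiv:1206.3031.
* [R] S. Roch. Phase transition in distance-based phylogeny reconstruction. arXiv:1108.5781.
* [RS] S. Roch, A. Sly. Phase transition in the sample complexity of likelihood-based phylogeny inference. arXiv:1508.01964.
* [S] M. Steel. Recovering a tree from the leaf colourations it generates under a Markov model. *Appl. Math. Lett.* 7 (1994).
* [SS] M. Steel, L. Székely. On the variational distance of two trees. arXiv:math/0610323.
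* [SSH] M. Steel, L. Székely, M. Hendy. Reconstructing trees when sequence sites evolve at variable rates. *J. Comput. Biol.* 1 (1994).
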